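\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bP}{\mathbf P}
\newcommand{\sg}{\mathsf s}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qg}{Q_{\rm gain}}
\newcommand{\Ql}{Q_{\rm loss}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal velocity decay for the Vlasov-Maxwell-Boltzmann system]{The optimal velocity decay for the stability of Maxwellians in the Vlasov-Maxwell-Boltzmann system with cutoff soft potentials}
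\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duan, Lei, Yang and Zhao constructed global solutions near a Maxwellian $\mu$ for the two-species Vlasov-Maxwell-Boltzmann system in $\R^3$ with very soft cutoff potentials. They assumed at least eight derivatives, Gaussian decay in velocity, and a bound in a Sobolev space of negative order. For every $-3<\gamma<0$ we prove global existence and stability assuming only that the fields and $\exp(q\jp v^{(1-\gamma)/3})(F-\mu)$ are initially small in $H^4$, for some $q>0$. The exponent $(1-\gamma)/3$ is optimal. For every smaller exponent, and hence for all polynomial weights, arbitrarily small data produce arbitrarily large $H^4$ norms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study a plasma of two oppositely charged species, whose particles collide and move in the electromagnetic field that they generate. With all physical constants equal to one, the densities $F_\pm(t,x,v)\ge0$, $x,v\in\R^3$, obey
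\begin{equation}\label{VB}
\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm(E+v\times B)\cdot\nabla_vF_\pm=Q(F_\pm,F_++F_-),
\end{equation}
and the fields obey
\begin{equation}\label{Max}
\partial_tE=\nabla\times B-j,\qquad \partial_tB=-\nabla\times E,\qquad \nabla\cdot E=\varrho,\qquad\nabla\cdot B=0,
\end{equation}
where $\varrho=\int(F_+-F_-)\,dv$ and $j=j[F]=\int v(F_+-F_-)\,dv$. The collision operator $Q=\Qg-\Ql$ is
\[
Q(f,h)(v)=\int_{\R^3\times\mathbb S^2}|v-u|^\gamma\,\mathbf b\Big(\omega\cdot\frac{v-u}{|v-u|}\Big)\{f(v')h(u')-f(v)h(u)\}\,d\omega\,du,
\]
with $v'=v-[(v-u)\cdot\omega]\omega$ and $u'=u+[(v-u)\cdot\omega]\omega$. We treat all soft potentials with Grad's cutoff:
\begin{equation}\label{cutoff}
-3<\gamma<0,\qquad 0\le\mathbf b(s)\le C|s|,\qquad \int_{-1}^1\mathbf b(s)\,ds>0.
\end{equation}
Without loss of generality $\mathbf b$ is even.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, and write
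\[
F_\pm=\mu+g_\pm,\qquad g=(g_+,g_-),\qquad U=(g,E,B).
\]
We do not factor $\sqrt\mu$ out of the perturbation. Initial data $U_0=(g_0,E_0,B_0)$ always satisfy the two constraints in \eqref{Max}. For $q,\kappa>0$ we measure them by
\begin{equation}\label{Y0}
Y_0=\big\|e^{q\jp v^\kappa}g_0\big\|_{H^4(\R^6)}+\|(E_0,B_0)\|_{H^4(\R^3)},\qquad\jp v=(1+|v|^2)^{1/2}.
\end{equation}
By a \emph{solution} we mean one for which a norm of the form \eqref{Y0}, with some positive parameters, is locally bounded in time.

\begin{theorem}\label{T0}
Assume \eqref{cutoff} and let $q,\kappa>0$. Consider the following assertion: whenever $\mu+g_0\ge0$ and $Y_0$ is small enough, the system \eqref{VB}, \eqref{Max} has a unique global solution, with $F_\pm\ge0$ and
\[
\sup_{t\ge0}\big\{\|g(t)\|_{H^4}+\|(E,B)(t)\|_{H^4}\big\}\le CY_0 .
\]
This assertion is true if and only if
\[
\kappa\ge\kappa_*:=\frac{1-\gamma}3 .
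\]
\end{theorem}

Since $\kappa_*<4/3$, the theorem covers all data $F_0=\mu+\sqrt\mu f_0\ge0$ with $(f_0,E_0,B_0)$ small in unweighted $H^4$. In particular it contains the existence theorem of Duan, Lei, Yang and Zhao \cite[Theorem 1.1]{DLYZ}.

Section 2 reviews earlier work, states the two halves of Theorem \ref{T0} in detail, and describes the method. Section 3 contains the proofs, except for those of four technical lemmas, which are in the appendix.

\section{Main results}

We first put the system in perturbative form. For pairs $f,h$ let
\[
\sg h=(h_+,-h_-),\qquad \cQ(f,h)_\pm=Q(f_\pm,h_++h_-),\qquad \nu[h]=\Ql(1,h_++h_-).
\]
We identify $\mu$ with $(\mu,\mu)$ and set
\[
\cK_Fh=\cQ_{\rm gain}(h,F)+\cQ(F,h),\qquad \cK=\cK_\mu,\qquad\nu=\nu[\mu]\sim\jp v^\gamma,\qquad\cL=\nu-\cK .
\]
With $G=E+v\times B$ and $\cT=\partial_t+v\cdot\nabla_x+\sg G\cdot\nabla_v$, equation \eqref{VB} becomes
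\begin{equation}\label{g}
\cT g+\cL g=\sg E\cdot v\mu+\cQ(g,g).
\end{equation}
The macroscopic projection is $(\bP g)_\pm=\{a_\pm+b\cdot v+c(|v|^2-3)\}\mu$, where
\[
a_\pm=\int g_\pm\,dv,\qquad b=\frac12\int v(g_++g_-)\,dv,\qquad c=\frac1{12}\int(|v|^2-3)(g_++g_-)\,dv.
\]
Put $g^\perp=g-\bP g$. Then $\cL\bP=\bP\cL=0$, $\bP\cQ(g,g)=0$ and $j=j[g^\perp]$. We use the known facts that $\cK$ is bounded on $L^2(\mu^{-1}dv)$ and that, for some $\sigma_0>0$,
\begin{equation}\label{coer}
\int \cL h\cdot h\,\mu^{-1}dv\ge \sigma_0\int\nu|h^\perp|^2\mu^{-1}dv;
\end{equation}
see \cite{GuoSoft} and \cite[Lemma 3.1]{DLYZ}.

\subsection{Existing approaches}

For hard spheres, Guo \cite{Guo} on the torus and Strain \cite{Strain} in $\R^3$ obtained global solutions with four derivatives. In that case $\nu\sim\jp v$ absorbs the velocity growth of the Lorentz force, and no time decay is needed.

For softer interactions, the usual substitute is a weight that decreases in time. It was introduced in \cite{DYZ} and applied to the non-cutoff Vlasov-Maxwell-Boltzmann system in \cite{DLiuYZ}. It requires fast decay of the fields, which is obtained from a low-frequency hypothesis and, because of regularity loss \cite{DS}, from many derivatives. The cutoff range $-3<\gamma<-1$ was reached in \cite{DLYZ} by coupling two families of such weights. There, $\mu^{-1/2}e^{q\jp v^2}g_0$ must be small in $H^N$ with large polynomial weights, with $N\ge8$ or $N\ge9$. The data must also be small in $\dot H^{-s}_x$ for some $s\in[1/2,3/2)$.

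Gaussian weights are also used in later work, such as \cite{JL} for cutoff potentials with $\gamma\ge-1$ and \cite{LXZ} for the one-species non-cutoff system. Polynomial tails have been treated for the cutoff Boltzmann equation without fields \cite{GMM,Cao}. With the Maxwell field they were treated on the torus in \cite{CDL}, for Landau and strongly singular Boltzmann collisions, which regularize in $v$.

\subsection{Difficulties for soft potentials}

The following computation is only motivation. Along a trajectory of speed $R$, transport feeds $\nabla_xg$ into $\nabla_vg$. The magnetic force feeds $\nabla_vg$ back into $\nabla_xg$, with coefficient $R|\nabla B|$. Collisions damp both at the rate $R^\gamma$. During $[T,2T]$ the gradient can therefore be multiplied by
\[
\exp\Big\{C\Big(T\int_T^{2T}R|\nabla B|\,dt\Big)^{1/2}-cR^\gamma T\Big\}.
\]
Without a low-frequency hypothesis one expects only $\|\nabla B\|_{L^\infty}\lesssim t^{-5/4}$. With this bound the exponent can be as large as $R^{(4-3\gamma)/5}$, which no Gaussian weight compensates when $\gamma<-2$.

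However, a fast particle spends little time where the field is large. We shall prove that $\int_T^{2T}|\nabla B|^2dt\lesssim R^{-1}T^{-2}$ along its path. The exponent becomes $C(RT)^{1/4}-cR^\gamma T$, whose maximum is of order $R^{\kappa_*}$.

We use the following notation.
\begin{itemize}
\item $\|\cdot\|$ is the $L^2$ norm in $(x,v)$, or in $x$. Norms in $v$ alone have single bars. The symbols $C,c$ denote positive constants, and $\lesssim$ hides such a constant.
\item $w_\theta=e^{\theta\jp v^\kappa}$, $\|h\|_\theta=\|w_\theta h\|$ and $|h|_\theta=|w_\theta h|_{L^2}$. In $\|U\|_\theta$ and $|U|_\theta$ the fields carry no weight.
\item Unless stated otherwise, a hat is the Fourier transform in $x$. A function $m(\xi)$ also denotes the multiplier $m(D)$, where $D=-\ii\nabla_x$.
\item $\varphi_r*$, $0<r\le1$, is a standard mollifier in $v$, supported in $|v|\le r$.
\end{itemize}

\subsection{Main results and ideas}

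\begin{theorem}\label{T1}
Assume \eqref{cutoff}, and let $\kappa=\kappa_*$ and $q>0$. There are $q',\eps_0,C>0$ such that all data with $Y_0\le\eps_0$ generate a unique global solution. For all $t\ge0$ it satisfies
\begin{gather*}
\|w_{q'}g(t)\|_{H^4}+\|(E,B)(t)\|_{H^4}+\|w_{q/2}g(t)\|_{L^2\cap L^\infty}\le CY_0,\\
(1+t)^{1/2}\|\nabla_xU(t)\|+(1+t)\|\nabla_x^2U(t)\|+(1+t)^{3/4}\|U(t)\|_{L^\infty}\le CY_0 .
\end{gather*}
If $\mu+g_0\ge0$, then $\mu+g\ge0$.
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{cutoff}, and let $0<\kappa<\kappa_*$ and $q>0$. For every large $R$ there are data with $0\le g_0\in C_c^\infty(\R^6)$, $E_0=0$ and $B_0\in\mathcal S(\R^3)$, such that $Y_0\to0$ as $R\to\infty$, while at some time $t_R$ within the lifespan of the solution
\[
\|g(t_R)\|_{H^4}+\|(E,B)(t_R)\|_{H^4}>R .
\]
\end{theorem}

\begin{remark}\rm
The norm \eqref{Y0} with $\kappa>\kappa_*$ dominates the one with $\kappa=\kappa_*$, so these two theorems prove Theorem \ref{T0}. The optimality concerns the exponent $\kappa_*$ for $H^4$ data with no low-frequency condition. We do not claim that four derivatives are necessary, or that the solutions in Theorem \ref{T2} blow up.
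\end{remark}

The proof of Theorem \ref{T1} has three parts.

(i) We estimate spatial derivatives with a very weak weight. We use Caflisch's splitting \cite{Caf,GMM} and, as Duan and Liu did for shear flow \cite{DL}, put the term that grows in $v$ into the non-Gaussian part. The moment method \cite{Guo,DS} damps high field frequencies at the rate $|\xi|^{-2}$, which is too slow for our argument. A resonant test function gives the rate $|\xi|^{-1}$, known for the linearized hard-sphere system from the spectral analysis in \cite{LYZ}. As in \cite{Wang}, we use that $E$ decays faster than $B$.

(ii) The path of a fast particle is spacelike. The electromagnetic energy flux through a hypersurface containing the path gives the bound on $\nabla B$ stated above. Hence transporting derivatives costs only a factor $\exp(\delta\jp v^{\kappa_*})$, with $\delta$ small.

(iii) This loss could recur at every collision. To recover it we combine the smoothing of the gain term \cite{Lions,BD} with velocity averaging \cite{DiL}, as in Lions' compactness argument. The regularity so gained is exchanged for velocity decay, by interpolation with a strongly weighted $L^2$ bound.

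For Theorem \ref{T2} we send a thin, fast beam along the axis of a long, weak magnetic field that defocuses it. The field is controlled by an approximate solution of high order, a device familiar from Grenier's work \cite{Gre}.

\section{Proofs of the main results}

\subsection{Preliminaries}

In this subsection $\kappa\in(0,4/3]$ is arbitrary. Constants may depend on the weight parameters, but not on the time interval. The fields in $\cT$ belong to $C_tH^4$ and may vanish. The characteristics $\dot X=V$, $\dot V=\pm G(t,X,V)$ preserve volume, and $|\frac d{dt}\jp V|\le|E|$. Energy identities for $L^2$ solutions of transport equations are justified along them.

Powers of $\jp v$, bounded shifts in $v$, and derivatives of $w_\theta$ are absorbed by any increase of $\theta$. We use this without comment. Interpolating after a partition of unity into unit cubes in $v$ gives, for $0<s<4$,
\begin{equation}\label{interp}
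\|w_\theta h\|_{H^s}\lesssim\|h\|_{\theta'}^{1-s/4}\|h\|_{H^4}^{s/4}\qquad\text{if }0\le\theta<(1-s/4)\theta'.
\end{equation}
The first four lemmas are proved in the appendix.

\begin{lemma}\label{Lk}
Let $\theta>0$. There are an integral operator $k$, with kernel $k(v,v')\ge0$, and a bounded function $\epsilon$ tending to zero at infinity, such that
\begin{equation}\label{k}
k(v,v')\lesssim|v-v'|^{-\frac{3-\gamma}2},\qquad\int k\,dv\lesssim\nu(v'),\qquad\int k\,dv'\le\epsilon(v)\nu(v).
\end{equation}
For every $W=\exp(\theta_1\jp v^\kappa+\theta_2\jp v^{4/3})$ with $\theta_1\ge\theta$ and $\theta_2\ge0$, one has pointwise
\begin{gather}
W|\Qg(f,h)|\lesssim|W^{5/6}h|_{L^\infty}\,k(W|f|)+|W^{5/6}f|_{L^\infty}\,k(W|h|),\label{Q1}\\
W\big(|\Qg(f,h)|+|\Qg(h,f)|+|\Ql(h,f)|\big)\lesssim|W^{3/2}h|_{L^\infty}\,k(W|f|),\label{Q2}\\
|\Ql(f,h)|\lesssim|W^{5/6}h|_{L^\infty}\,\nu|f|.\label{Q3}
\end{gather}
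\end{lemma}

By Cauchy--Schwarz $|kf|^2\le\epsilon\nu\,k(|f|^2)$, so
\begin{equation}\label{kL2}
\int_{|v|\ge M}\nu^{-1}|kf|^2dv\lesssim\sup_{|v|\ge M}\epsilon(v)\int\nu|f|^2dv\qquad(M\ge0).
\end{equation}
Together with \eqref{Q2} and \eqref{Q3}, this gives the endpoint cases of
\begin{equation}\label{bil}
|WQ(f,h)|_{L^2}\lesssim|W^{3/2}f|_{L^{p_1}}|W^{3/2}h|_{L^{p_2}},\qquad \frac1{p_1}+\frac1{p_2}=\frac12 .
\end{equation}
The other cases follow by bilinear interpolation. By translation invariance, $Q$ obeys the Leibniz rule for $v$-derivatives.

\begin{lemma}\label{Lsm}
For $\theta>0$ and $0<r\le1$,
\[
|\cK_F(h-\varphi_r*h)|_{L^2}\lesssim r^{(3+\gamma)/4}\,|w_\theta F|_{L^\infty\cap H^1}\,|h|_\theta .
\]
\end{lemma}

Call a solution \emph{regular} if $(E,B)$ and $e^{A\jp v^{4/3}}g$ belong to $C_tH^4$ for every $A$. Regular data are defined in the same way.

\begin{lemma}\label{Lloc}
Solutions are unique, and they preserve the property $F_\pm\ge0$. Regular data, of any sign, generate a regular solution on a maximal interval $[0,T^*)$. If $T^*<\infty$, then for every $\iota>0$ the quantity $\|(E,B)\|_{H^4}+\|e^{\iota\jp v^{4/3}}g\|_{L^\infty}$ is unbounded on $[0,T^*)$.
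\end{lemma}

\begin{lemma}\label{Ldis}
Let $\theta>0$. Suppose that $U$ satisfies \eqref{Max} and
\[
(\partial_t+v\cdot\nabla_x+\cL)g=\sg E\cdot v\mu+N_0+\nabla_v\cdot N_1,\qquad\int N_0\,dv=0 .
\]
Then, for $s<t$ and almost every $\xi$,
\[
\int_s^t\Big(\frac{|\xi|^2}{\jp\xi^3}|\hat U|_\theta^2+\frac{|\hat E|^2}{\jp\xi}\Big)
\lesssim|\hat U(s)|_\theta^2+|\hat U(t)|_\theta^2+\int_s^t\Big(|\hat g^\perp|_\theta^2+|\hat N_0|_\theta^2+\jp\xi^2|\hat N_1|_{\theta/2}^2\Big).
\]
\end{lemma}

The next three lemmas involve no derivatives of the unknown.

\begin{lemma}\label{Ldamp}
Let $0<\theta<\theta'$. There are $M,c>0$ with the following property. Suppose that $\int_s^t\|E\|_{L^\infty}\le c$ and
\[
\cT h+\nu h=\one_{|v|>M}\cK h+\mathcal R+S\qquad\text{on }[s,t],
\]
where either $\mathcal R=0$, or $\mathcal R=\cQ(h,h)$ and $\|w_{\theta'}h\|_{L^\infty}\le c$. Then
\[
\|h(t)\|_\theta\lesssim\jp{t-s}^{-2}\|h(s)\|_{\theta'}+\int_s^t\jp{t-\tau}^{-2}\|S(\tau)\|_{\theta'}\,d\tau .
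\]
\end{lemma}

\begin{proof}
Use the weight $w=w_{\vartheta(\tau)}$, where
\[
\vartheta(\tau)=\theta+\int_\tau^t\big(2\theta'\|E(\sigma)\|_{L^\infty}+c\jp{t-\sigma}^{-1-\kappa/6}\big)d\sigma .
\]
For small $c$ we have $\theta\le\vartheta\le(\theta+\theta')/2$, and $\cT\log w\le-c\jp{t-\tau}^{-1-\kappa/6}\jp v^\kappa$. By \eqref{Q1}--\eqref{kL2}, for large $M$ and small $c$ the first two terms on the right of the equation contribute at most $\frac12\|\nu^{1/2}wh\|^2$ to the energy identity. Since $\nu\gtrsim\jp v^{-3}$, Young's inequality gives
\[
\nu+\jp{t-\tau}^{-1-\kappa/6}\jp v^\kappa\gtrsim\jp{t-\tau}^{-p},\qquad p=\frac{3+\kappa/2}{3+\kappa}<1 .
\]
Thus $\frac d{d\tau}\|wh\|+c'\jp{t-\tau}^{-p}\|wh\|\le\|S\|_{\theta'}$, and Gronwall's lemma concludes the proof.
\end{proof}

\begin{lemma}\label{Len}
Let $\theta>0$, and let $\int_s^t\|E\|_{L^\infty}$ be small, depending on $\theta$. Suppose that $H=(h,\tilde E,\tilde B)$ solves
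\[
\cT h+\cL h=\sg\tilde E\cdot v\mu+S_1+S_2,\qquad\partial_t\tilde E=\nabla\times\tilde B-j[h],\qquad\partial_t\tilde B=-\nabla\times\tilde E,
\]
with $\bP S_2=0$. Then
\[
\sup_{[s,t]}\|H\|_\theta+\Big(\int_s^t\|h^\perp\|_\theta^2\Big)^{1/2}\lesssim
\|H(s)\|_{2\theta}+\int_s^t\|S_1\|_{2\theta}+\Big(\int_s^t\|(\nu\mu)^{-1/2}S_2\|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Call the right side $\mathfrak R$, and take $M$ from Lemma \ref{Ldamp} with $\theta'=2\theta$. Solve
\begin{align*}
\cT h_1+\nu h_1&=\one_{|v|>M}\cK h_1+S_1+\tfrac12\sg E\cdot v\sqrt\mu f,&h_1(s)&=h(s),\\
\cT f+\mu^{-1/2}\cL(\sqrt\mu f)&=\sg\tilde E\cdot v\sqrt\mu+\mu^{-1/2}(\one_{|v|\le M}\cK h_1+S_2),&f(s)&=0 .
\end{align*}
This system is a bounded perturbation of transport for $(w_\vartheta h_1,f)\in L^2\times L^2$, where $\vartheta(\tau)=2\theta\exp(-2\int_s^\tau\|E\|_{L^\infty})$. So it is solvable, and $h=h_1+\sqrt\mu f$ by uniqueness. Lemma \ref{Ldamp} gives
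\[
\sup\|h_1\|_\theta+\int_s^t\|h_1\|_\theta\lesssim\mathfrak R+\sup\|f\|\int_s^t\|E\|_{L^\infty}.
\]
In the energy identity for $(f,\tilde E,\tilde B)$ the terms $(\tilde E,j[\sqrt\mu f])$ cancel. By \eqref{coer} and $\bP S_2=0$,
\[
\frac d{d\tau}\|(f,\tilde E,\tilde B)\|^2+\sigma_0\|(\nu/\mu)^{1/2}(\sqrt\mu f)^\perp\|^2\lesssim\|h_1\|_\theta\|(f,\tilde E)\|+\|(\nu\mu)^{-1/2}S_2\|^2 .
\]
Integrate this, absorb the term containing $\int\|E\|_{L^\infty}$, and use $w_\theta\lesssim(\nu/\mu)^{1/2}$.
\end{proof}

\begin{lemma}\label{Lw}
Let $\theta>0$ and $0\le\iota\le1$. For a regular solution on $[0,t_*]$ set
\begin{equation}\label{W}
W=W_{\theta,\iota}(t,v)=\exp\Big\{e^{-2\int_0^t\|E\|_{L^\infty}}\big(\theta\jp v^\kappa+\iota\jp v^{4/3}\big)\Big\}.
\end{equation}
There is $c_0>0$ such that, if $\int_0^{t_*}\|E\|_{L^\infty}\le c_0$ and $\sup\|W^{5/6}g\|_{L^\infty}\le c_0$, then $\nu/2\le\nu[F]\le2\nu$ and
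\begin{equation}\label{w2}
\sup\|g\|_{\theta/2}\lesssim\|g_0\|_\theta+\sup\|(g,E)\| .
\end{equation}
Moreover, if $\cT p+\nu[F]p=0$ with $p(0)=0$ or $p(0)=g_0$, then
\begin{equation}\label{winf}
\sup\|W(g-p)\|_{L^\infty}\lesssim\|W(g-p)(0)\|_{L^\infty}+\sup\|(g-p,E)\|_{L^\infty}+\int_0^{t_*}\|k(W|p|)\|_{L^\infty}.
\end{equation}
Here $k$ is given by Lemma \ref{Lk} for $\theta/2$, and the constants do not depend on $\iota$.
\end{lemma}

\begin{proof}
The bounds on $\nu[F]$ follow from \eqref{Q3}. For \eqref{w2}, apply Lemma \ref{Ldamp} to \eqref{g} with the parameters $\theta/2$ and $3\theta/4$. Then use
\[
\|\one_{|v|\le M}\cK g\|_{3\theta/4}\lesssim\|g\|_{\theta/4}\le\|g\|^{1/2}\|g\|_{\theta/2}^{1/2}.
\]

Next, $h=g-p$ solves $\cT h+\nu[F]h=\sg E\cdot v\mu+\cK g+\cQ_{\rm gain}(g,g)$. The weight $W$ does not increase along characteristics. Hence, by \eqref{Q1} and \eqref{Q2},
\[
\frac d{dt}(W|h_\pm|)+\frac\nu2W|h_\pm|\le C\nu\|E\|_{L^\infty}+Ck(W|h|)+Ck(W|p|).
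\]
By \eqref{k}, the middle term on the right is at most $\frac\nu4\max_\pm\|Wh_\pm\|_{L^\infty}$ when $|v|\ge M$ and $M$ is large. Integrate back to the last time at which $|V|\le M$, or to time zero if there is none. Absorbing half of the supremum gives \eqref{winf}.
\end{proof}

\subsection{Some a priori estimates}

In this subsection $\kappa=\kappa_*$ and
\[
\delta_0=\frac{3+\gamma}{200},\qquad q'=\frac{\delta_0q}{120},\qquad\theta=\frac{q'}{600}.
\]
Let $U$ be a regular solution on $[0,t_*]$. For $1\le T\le1+t_*$ put
\[
I_T=\{t\in[0,t_*]:T\le1+t\le2T\},
\]
and let $[\,\cdot\,]_p$ denote the norm of $L^p(I_T)$. Define
\begin{gather*}
m_0=\jp\xi^4,\qquad m_*=\frac{|\xi|^3}{\jp\xi},\qquad m_T=m_0+T^{3/2}m_*,\\
\mathcal D_T^2=\int_{|\xi|\le T^{3/4}}m_T^2\Big(\frac{|\xi|^2}{\jp\xi^3}|\hat U|_\theta^2+\frac{|\hat E|^2}{\jp\xi}\Big)d\xi .
\end{gather*}
For a fixed $\iota\in(0,1]$, our norms are
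\begin{gather*}
\cE_1=\sup_T\Big\{\big[\|m_TU\|_\theta\big]_\infty+\big[\|m_Tg^\perp\|_\theta\big]_2+[\mathcal D_T]_2\Big\},\\
\cE_2=\sup_t\|g\|_{q/2},\qquad\cE_3=\sup_t\|w_{q'}g\|_{H^4},\qquad\cE_4=\sup_t\|W_{q,\iota}\,g\|_{L^\infty}.
\end{gather*}
We assume that $\eps=\cE_1+\cE_2+\cE_3+\cE_4$ is small. All constants are independent of $t_*$ and $\iota$.

\begin{lemma}\label{L1}
One has $\int_0^{t_*}\|E\|_{L^\infty}\lesssim\eps$. For every $K\ge2$,
\[
\cE_1\le C_K(Y_0+\eps^2)+CK^{-1}\eps,
\]
where $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
\emph{Step 1: consequences of the definition of $\eps$.}
For $\lambda\in2^{\mathbb Z}$, a subscript $\lambda$ denotes restriction to $\lambda\le|\xi|<2\lambda$. Let $\alpha_\lambda=1/m_T(\lambda)$. Then
\begin{equation}\label{env}
\big[\|U_\lambda\|_\theta\big]_\infty+\big[\|g_\lambda^\perp\|_\theta\big]_2+\jp\lambda^{-2/3}\big[\|E_\lambda\|\big]_2\lesssim\eps\alpha_\lambda .
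\end{equation}
For the last term we used $\mathcal D_T$ if $2\lambda\le T^{3/4}$, and $T^{1/2}\lesssim\lambda^{2/3}$ otherwise. Splitting the sums at $T^{-1/2}$, $1$ and $T^{3/4}$ gives
\begin{equation}\label{sums}
\begin{gathered}
\sum_{\lambda\le1}\lambda^s\alpha_\lambda\lesssim T^{-s/2}\quad(0<s<3),\qquad
\sum_{\lambda\ge1}\lambda^s\alpha_\lambda\lesssim T^{-3(4-s)/4}\quad(2<s<4),\\
\sum_\lambda\lambda^{3/2}\alpha_\lambda^{5/8}\lesssim T^{-3/4}.
\end{gathered}
\end{equation}
For functions of $x$ let $\|u\|_\A=\int|\hat u|\,d\xi$. For functions of $(x,v)$ let $\|h\|_\A=\int|w_{3\theta}\hat h|_{L^\infty\cap H^1}\,d\xi$. By \eqref{env} and \eqref{sums},
\begin{gather}
\big[\|(E,B)\|_\A\big]_\infty+\big[\|E\|_\A\big]_2+\Big[\int|\hat g^\perp|_\theta\,d\xi\Big]_2\lesssim\eps T^{-3/4},\label{A1}\\
\big[\||D|^s(E,B)\|_\A\big]_\infty\lesssim\eps T^{-9/8},\qquad s\in\{3/4,1\}.\label{A2}
\end{gather}
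Thus $[\|E\|_\A]_1\lesssim\eps T^{-1/4}$. Summing over dyadic $T$ proves the first assertion.

Since $\|h\|_{3\theta}\le\|h\|^{199/200}\|h\|_{q'}^{1/200}$ and $\|m_Tg\|_{q'}\lesssim\eps T^{3/2}$, we have
\begin{equation}\label{A3}
\big[\|m_TU\|_{3\theta}\big]_\infty+\big[\|m_Tg^\perp\|_{3\theta}\big]_2\lesssim\eps T^{1/100}.
\end{equation}
The inequality $|h|_{L^\infty\cap H^1}\lesssim|h|_{L^2}^{5/8}|h|_{H^4}^{3/8}$ gives
$\|g\|_\A\lesssim\eps^{3/8}\sum\lambda^{3/2}\|g_\lambda\|_{3\theta}^{5/8}$, and likewise for $g^\perp$. Therefore
\begin{equation}\label{A4}
\big[\|g\|_\A\big]_\infty+\big[\|g^\perp\|_\A\big]_{16/5}\lesssim\eps T^{-\frac34+\frac1{100}},\qquad
\big[\|g^\perp\|_\A\big]_1\lesssim\eps T^{-\frac1{16}+\frac1{100}}.
\end{equation}

\emph{Step 2: the nonlinear terms.}
Let $m=m_0$ or $m=T^{3/2}m_*$. Write $\bP g=g^0+\frac12\varrho\,\sg\mu$, so that $g^0$ has equal components. Then $mU$ solves the system of Lemma \ref{Len} with
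\begin{align*}
S_1&=m\cQ(g,g^\perp)+m\cQ(g^\perp,\bP g)-\sg[m,G]\cdot\nabla_vg^\perp-\tfrac12\big([m,E]\varrho\big)\cdot\nabla_v\mu,\\
S_2&=m\cQ(\bP g,\bP g)-\sg[m,G]\cdot\nabla_vg^0 .
\end{align*}
The last term of $S_2$ has opposite components, each of zero mass. Hence $\bP S_2=0$. Also, $S_2$ is bounded in $v$ by a polynomial times $\mu$. From $m(\xi)\lesssim m(\xi-\zeta)+m(\zeta)$ and Young's convolution inequality,
\[
\|(\nu\mu)^{-1/2}S_2\|\lesssim\|U\|_\A\|mU\|_{3\theta}.
\]
Distinguishing whether or not $|\xi-\zeta|\le|\zeta|/2$, we also find
\begin{align*}
|m_0(\xi)-m_0(\zeta)|&\lesssim m_0(\xi-\zeta)+|\xi-\zeta|\jp\zeta^3,\\
|m_*(\xi)-m_*(\zeta)|&\lesssim m_*(\xi-\zeta)+|\xi-\zeta|^{3/4}m_*(\zeta)^{3/4}.
\end{align*}
The second line uses $m_*(\zeta)|\zeta|^{-3/4}\le m_*(\zeta)^{3/4}$. With \eqref{bil}, $\varrho=\nabla\cdot E$ and $|h|_{H^1}\le|h|_{L^2}^{3/4}|h|_{H^4}^{1/4}$, this yields
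\[
\|S_1\|_{2\theta}\lesssim\|g\|_\A\|mg^\perp\|_{3\theta}+\big(\|g^\perp\|_\A+\|\jp DE\|_\A\big)\|mU\|_{3\theta}+\mathcal C,
\]
where, for the two choices of $m$ respectively,
\[
\mathcal C=\eps\||D|(E,B)\|_\A,\qquad
\mathcal C=\eps^{1/4}T^{3/8}\||D|^{3/4}(E,B)\|_\A\|mg^\perp\|_{3\theta}^{3/4}.
\]
In both cases $[\mathcal C]_1\lesssim\eps^2T^{-1/8+1/100}$; in the second, H\"older's inequality in time contributes the factor $T^{5/8}$. Using \eqref{A1}--\eqref{A4} for the remaining terms, we obtain
\begin{equation}\label{src}
\big[\|S_1\|_{2\theta}\big]_1+\big[\|(\nu\mu)^{-1/2}S_2\|\big]_2\lesssim\eps^2T^{-1/30}.
\end{equation}

\emph{Step 3: the first two terms of $\cE_1$.}
Apply Lemma \ref{Len} to $m_0U$ on $[0,t_*]$, and sum \eqref{src} over dyadic $T$. This gives
\[
\sup_t\|m_0U\|_\theta+\Big(\int_0^{t_*}\|m_0g^\perp\|_\theta^2\Big)^{1/2}\lesssim Y_0+\eps^2 .
\]
If $T\le K^8$ this suffices, because $m_T\lesssim K^{12}m_0$.

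Let $T>K^8$ and $m=T^{3/2}m_*$. If $|\xi|\le KT^{-1/2}$ or $|\xi|\ge(T/2)^{3/4}$, then $m\lesssim K^3m_0$. At the other frequencies $|\xi|^2\jp\xi^{-3}\gtrsim K^2/T$. Hence, on $I_{T/2}$,
\[
\|mU\|_{2\theta}\lesssim K^3(Y_0+\eps^2)+K^{-1}T^{1/2}\mathcal D_{T/2}+\|mg^\perp\|_{2\theta}.
\]
Take the mean square over $I_{T/2}$, which has length $T/2$, and use \eqref{A3}. We find $s\in I_{T/2}$ with
\[
\|mU(s)\|_{2\theta}\lesssim K^3(Y_0+\eps^2)+K^{-1}\eps .
\]
Lemma \ref{Len} on $[s,\sup I_T]$ and \eqref{src} now give the required bound.

\emph{Step 4: the term $\mathcal D_T$.}
Use Lemma \ref{Ldis} on $I_T$, with
\[
N_0=\cQ(g,g)-\sg G\cdot\nabla_v\bP g,\qquad N_1=-\sg Gg^\perp .
\]
Multiply by $m_T^2$ and integrate over $|\xi|\le T^{3/4}$. We have
\[
\|m_TN_0\|_\theta\lesssim\|U\|_\A\|m_TU\|_{3\theta},\qquad
\|m_TN_1\|_{\theta/2}\lesssim\|(E,B)\|_\A\|m_Tg^\perp\|_\theta+\|m_TU\|_\theta\int|\hat g^\perp|_\theta\,d\xi .
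\]
So $[\|m_TN_0\|_\theta]_2+T^{3/4}[\|m_TN_1\|_{\theta/2}]_2\lesssim\eps^2$ by \eqref{A1}, \eqref{A3} and \eqref{A4}. The other terms were bounded in Step 3.
\end{proof}

From now on $\eps$ is so small that $\jp V$ varies by at most one along each characteristic.

\begin{lemma}\label{L2}
If a characteristic satisfies $\jp V=R\ge16$ at some time, then for all $T$
\[
\int_{I_T}|\nabla(E,B)(t,X(t))|^2dt\lesssim\eps^2R^{-1}T^{-2}.
\]
\end{lemma}

\begin{proof}
Let $t_0=\inf I_T$, and choose coordinates so that $V(t_0)$ points along $e_1$. Let $I=[t_0,t_1]\subset I_T$ be an interval on which $V_1\ge R/2$. Let $\phi$ be the inverse of $X_1|_I$, extended to $\R$ by constants. Then $|\phi'|\le2/R$.

Integrate the identity
\[
\partial_t\tfrac12|(E_\lambda,B_\lambda)|^2+\nabla\cdot(E_\lambda\times B_\lambda)=-E_\lambda\cdot j_\lambda
\]
over $\{t_0\le t\le\phi(x_1)\}$, and do the same for the gradients. Since $|\phi'|\le1/2$, the flux through the upper boundary controls the energy density. By \eqref{env} and $j=j[g^\perp]$, for $l=0,1$,
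\[
\int_{\R^3}|(\nabla^l(E,B)_\lambda)(\phi(x_1),x)|^2dx\lesssim\eps^2\lambda^{2l}\jp\lambda^{2/3}\alpha_\lambda^2 .
\]
For fixed $x_1$, the function inside the modulus has frequencies at most $2\lambda$ in $(x_2,x_3)$. Apply Bernstein's inequality in these two variables, substitute $x_1=X_1(t)$, and sum with \eqref{sums}:
\begin{equation}\label{trace}
\|\nabla^l(E,B)(t,X(t))\|_{L^2(I)}\lesssim\eps R^{-1/2}\sum_\lambda\lambda^{1+l}\jp\lambda^{1/3}\alpha_\lambda\lesssim\eps R^{-1/2}T^{-(1+l)/2}.
\end{equation}
The case $l=0$ gives $|V(t)-V(t_0)|\le1+C\eps R^{1/2}\le R/4$ on $I$. Since $V_1(t_0)\ge R-2$, we get $V_1\ge5R/8$ on $I$. By continuity we may take $I=I_T$, and the case $l=1$ is the claim.
\end{proof}

\begin{lemma}\label{L3}
One has $\cE_3\lesssim Y_0+\cE_1+\cE_2^{\delta_0}\eps^{1-\delta_0}$.
\end{lemma}

\begin{proof}
In this proof $\nabla=\nabla_{x,v}$. By \eqref{interp},
\begin{equation}\label{low}
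\|w_{q/18}g\|_{H^{7/2}}\lesssim\cE_2^{1/8}\eps^{7/8}\le\cE_2^{\delta_0}\eps^{1-\delta_0}.
\end{equation}
So only the derivatives of order four remain to be estimated.

\emph{Step 1: propagation.}
Differentiate \eqref{g} four times. Fix a species and one of its characteristics, with $R=\jp{V(t)}$ at the final time $t$. Let $u_l$ be the Euclidean norm of the tensor $\nabla_x^{4-l}\nabla_v^lg_\pm$ along it, and put $u_{-1}=u_5=0$. The terms in which exactly one derivative hits $G$, and this is a $v$-derivative, act skew-symmetrically on that tensor. They do not change its norm. Therefore, for almost every characteristic,
\[
\dot u_l+cR^\gamma u_l\le C(u_{l-1}+\Pi u_{l+1}+|S|),\qquad\Pi(\tau)=R\,|\nabla_x(E,B)(\tau,X(\tau))| .
\]
The source $S$ consists of the following terms:
\begin{itemize}
\item[(a)] $\nabla^4(E\cdot v\mu)$;
\item[(b)] $\nabla^lG\cdot\nabla_v\nabla^{4-l}g$ with $2\le l\le4$;
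\item[(c)] $\cQ(\nabla^l\mu,\nabla^{4-l}g)$ and $\cQ(\nabla^{4-l}g,\nabla^l\mu)$ with $l\ge1$, and $\cQ(\nabla^lg,\nabla^{4-l}g)$ with $1\le l\le3$;
\item[(d)] $\cK_F\nabla^4g$.
\end{itemize}
For a small constant $\delta$ put
\[
\ell(\tau)=\delta\big(R^{1/4}(1+\tau)^{-3/4}+R^\gamma\big),\qquad u=\sum_{l=0}^4\ell^lu_l .
\]
Since $\ell$ decreases, $\dot u+cR^\gamma u\le C(\ell+\Pi/\ell)u+CR|S|$. Assume that $\eps\le\delta^2$. If $R\ge16$, Lemma \ref{L2} gives
\[
\int_s^t\frac\Pi\ell\,d\tau\lesssim\delta R^{1/4}\sum_{T\ \rm dyadic}T^{-1/4}\min(T,t-s)^{1/2}\lesssim\delta\,(R(t-s))^{1/4}.
\]
If $R<16$, then simply $\Pi/\ell\lesssim\delta R^\gamma$. The value of $\kappa_*$ now enters through
\[
(R(t-s))^{1/4}=(R^\gamma(t-s))^{1/4}(R^{\kappa_*})^{3/4}\le R^\gamma(t-s)+R^{\kappa_*}.
\]
In all cases, then, $\int_s^t(\ell+\Pi/\ell)\lesssim\delta(R^\gamma(t-s)+R^{\kappa_*})$. For small $\delta$, the propagator of $(u_0,\dots,u_4)$ from $s$ to $t$ is thus bounded by
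\[
C_\delta R^C\exp\big\{C\delta R^{\kappa_*}-\tfrac c2R^\gamma(t-s)\big\}\lesssim e^{q'R^{\kappa_*}/2}\jp{t-s}^{-2}.
\]
Fix such a $\delta$. As the flow preserves volume and changes $\jp V$ by at most one,
\begin{equation}\label{top}
\|\nabla^4g(t)\|_{2q'}\lesssim Y_0+\int_0^t\jp{t-s}^{-2}\|S(s)\|_{3q'}\,ds .
\end{equation}

\emph{Step 2: the terms (a)--(c).}
We bound them in $\|\cdot\|_{q/30}$, which dominates $\|\cdot\|_{3q'}$. Term (a) is $O(\cE_1)$. By Sobolev embedding in $x$, the terms (b) are $O(\|(E,B)\|_{H^4}\|w_{q/18}g\|_{H^3})$. For (c) use \eqref{bil}, H\"older's inequality in $x$, and
\[
H^{7/2}(\R^6)\subset L^\infty\cap W^{1,12}\cap W^{2,4}\cap W^{3,12/5}.
\]
It follows that (b) and (c) are bounded by the right side of \eqref{low}. We also record that $|w_{q/20}F|_{L^\infty\cap H^1}\lesssim1$, uniformly in $(t,x)$.

\emph{Step 3: the term (d).}
Let $h=\nabla^4g$, and let $J\subset[0,t_*]$ be an interval of length at most one. For $0<r\le1$ split $h=h_1+h_2+h_3$, where
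\[
h_1=h-\varphi_r*h,\qquad h_2=\one_{|D|>r^{-8}}\,\varphi_r*h,\qquad h_3=\one_{|D|\le r^{-8}}\,\varphi_r*h .
\]
Lemma \ref{Lsm} gives $\|\cK_Fh_1\|\lesssim r^{(3+\gamma)/4}\eps$. By \eqref{Q2},
\[
\|\cK_Fh_3\|_{q/30}\lesssim\|h_3\|_{q/30}\lesssim r^{-32}\cE_2 .
\]

For $h_2$ we prove an averaging estimate with a multiplier, in the manner of \cite{JLT}. The differentiated equation has the form
\[
(\partial_t+v\cdot\nabla_x)h=H_0+\nabla_v\cdot H_1,\qquad H_1=-\sg Gh,\qquad\|(h,H_0,H_1)\|\lesssim\eps .
\]
Its Fourier transform in $(x,v)$ is $(\partial_t-\xi\cdot\nabla_\eta)\tilde h=\tilde H_0+\ii\eta\cdot\tilde H_1$. Take $0\le\chi\in C_c^\infty$ equal to one on the unit ball, and set
\[
\zeta=\one_{|\xi|>r^{-8}}\,|\xi|^{-1}\arctan(r^2\eta\cdot\xi/|\xi|)\,\chi(r^4\eta).
\]
Then $\jp\eta|\zeta|\lesssim r^4$, and $\xi\cdot\nabla_\eta\zeta\ge\frac12r^2\one_{|\eta|\le r^{-2}}-Cr^4$ for $|\xi|>r^{-8}$. Pairing the equation with $\zeta\tilde h$ and integrating over $J$ gives
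\[
\int_J\int_{|\xi|>r^{-8},\,|\eta|\le r^{-2}}|\tilde h|^2\lesssim r^2\eps^2 .
\]
The symbol of $\varphi_r*$ is $O(r)$ for $|\eta|>r^{-2}$. Hence $\|h_2\|_{L^2(J\times\R^6)}\lesssim r\eps$. Interpolating with $\|h_2\|_{q'/2}\lesssim\eps$ and using \eqref{Q2} with the weight $w_{q'/4}$, we get $\|\cK_Fh_2\|_{L^2(J\times\R^6)}\lesssim r^{1/2}\eps$.

Altogether, for every integer $n\ge1$,
\[
\|\one_{\jp v^\kappa\ge n}\cK_Fh\|_{L^2(J\times\R^6)}\lesssim r^{(3+\gamma)/6}\eps+r^{-32}e^{-qn/30}\cE_2 .
\]
We may assume $\cE_2>0$. Choose $r^{33}=e^{-qn/30}\cE_2/\eps$. The right side is then $O(e^{-4q'n}\cE_2^{\delta_0}\eps^{1-\delta_0})$. Summing over $n$ gives
\[
\|w_{3q'}\cK_Fh\|_{L^2(J\times\R^6)}\lesssim\cE_2^{\delta_0}\eps^{1-\delta_0}.
\]
Divide the integral in \eqref{top} into unit intervals to finish the proof.
\end{proof}

\subsection{The proof of Theorem \ref{T1}}

With $\chi$ as above, approximate $g_0$ by
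\[
g_0^n=\chi(v/n)g_0+\mu\int(1-\chi(u/n))g_0(x,u)\,du,\qquad n\ge1,
\]
and keep $E_0,B_0$. These data are regular, satisfy the constraints, and converge to the given data. With $\iota=n^{-4/3}$ we have, uniformly in $n$,
\[
\|w_qg_0^n\|_{H^4}+\|W_{q,\iota}(0)g_0^n\|_{L^\infty}\lesssim Y_0 .
\]
For the corresponding regular solution, $\eps$ is continuous in $t_*$ and is $O(Y_0)$ at $t_*=0$. While $\eps$ is small, Lemma \ref{Lw} with $p=0$ gives
\[
\cE_2\lesssim Y_0+\cE_1,\qquad\cE_4\lesssim Y_0+\cE_1+\cE_3 .
\]
Lemma \ref{L3} and Young's inequality then give $\eps\lesssim Y_0+\cE_1$. By Lemma \ref{L1} with a fixed large $K$, we conclude that $\eps\le C(Y_0+\eps^2)$. For small $Y_0$ it follows that $\eps\le2CY_0$ throughout the lifespan. The bounds on $\cE_1$ and $\cE_4$ and Lemma \ref{Lloc} show that the lifespan is infinite.

The stated decay of $\nabla_x^lU$ follows from $|\xi|^l\lesssim T^{-l/2}m_T$ for $l=1,2$. The $L^\infty$ decay follows from \eqref{A1} and from the proof of \eqref{A4}, in which the factor $T^{1/100}$ is absent when the weight is omitted.

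All these bounds are uniform in $n$, and the equations bound the time derivatives in $L^2$. A subsequence therefore converges in $C_{\rm loc}([0,\infty);L^2_{\rm loc})$. The uniform weighted bounds let us pass to the limit in the velocity integrals. The limit is a global solution with the stated estimates. Uniqueness and nonnegativity follow from Lemma \ref{Lloc}.\qed

\subsection{The proof of Theorem \ref{T2}}

Fix $0<\delta<\min(1/9,|\gamma|)$ such that $\kappa':=\kappa_*-5\delta/2>\kappa$. In this proof the weights $w_\theta$ and $W$ are formed with the exponent $\kappa'$, and $o(1)$ refers to $R\to\infty$.

\emph{Step 1: the data.}
Set
\begin{gather*}
T=R^{\frac{1-4\gamma}3-3\delta},\qquad\ell_\perp=R^\delta T^{1/2},\qquad\ell_3=R^{1+\delta}T,\qquad\beta=R^{-\delta}\ell_\perp^{-2}\ell_3^{-1/2}=R^{2\gamma-1+\delta},\\
\lambda=(R\beta)^{1/2}=R^{\gamma+\delta/2},\qquad\Lambda=\lambda T=R^{\kappa'} .
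\end{gather*}
Then $1\ll T\le R^5$, $\beta\ge R^{-7}$, $\lambda\le1$ and $R^\gamma T=o(\Lambda)$.

Take a real radial $\psi\in\mathcal S(\R^3)$ such that $\hat\psi$ is supported in the unit ball and $\nabla^2\psi(0)=\mathrm{Id}$. Take a radial $\chi_0\in C_c^\infty(\R^6)$, supported in the open unit ball, with $0\le\chi_0\le1=\chi_0(0)$. Define $E_0=0$ and
\[
B_0=\beta\ell_\perp(\partial_2\psi,-\partial_1\psi,0)\Big(\frac{x_1}{\ell_\perp},\frac{x_2}{\ell_\perp},\frac{x_3}{\ell_3}\Big),\qquad
g_{0,\pm}=e^{-21\Lambda/4}\chi_0\big(e^{5\Lambda}(x,v-Re_3)\big).
\]
The constraints hold, and $Y_0\lesssim R^{-\delta}+e^{-\Lambda/4+o(\Lambda)}\to0$. Let $U$ be the regular solution. Suppose, for a contradiction, that
\begin{equation}\label{contra}
\|g\|_{H^4}+\|(E,B)\|_{H^4}\le R\qquad\text{on }[0,T]\cap[0,T^*).
\end{equation}

\emph{Step 2: an approximate solution without the beam.}
Let $U^1$ solve the linearized system with data $(0,0,B_0)$. For $2\le n\le200$, let $U^n$ solve it with zero data and kinetic source
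\[
\sum_{n_1+n_2=n}\big\{\cQ(g^{n_1},g^{n_2})-\sg G^{n_1}\cdot\nabla_vg^{n_2}\big\}.
\]
The frequencies of $U^n$ lie in $|(\xi_1,\xi_2)|\le n/\ell_\perp$, $|\xi_3|\le n/\ell_3$. So Bernstein's inequality from $L^2_x$ to $L^\infty_x$ gains the factor $(\ell_\perp^2\ell_3)^{-1/2}\le R^{-1/2}T^{-1}$. We claim that, for all $l$ and $\theta$,
\begin{equation}\label{app}
\sup_{[0,T]}\big\{\|w_\theta g^n\|_{H^l}+\|(E^n,B^n)\|_{H^l}\big\}\le C_{l,\theta}R^{-\delta-(n-1)/2}.
\end{equation}

We argue by induction on $n$. By \eqref{bil} and Bernstein's inequality, the source is $O(T^{-1}R^{-\delta-(n-1)/2})$ in all these norms. Lemma \ref{Len}, with no force in $\cT$, gives \eqref{app} without $v$-derivatives. The $x$-derivatives cost nothing, because the frequencies are bounded.

Next we use induction on $l$. The function $h=\nabla_v^lg^n$ solves $(\partial_t+v\cdot\nabla_x+\nu)h=\cK h+S$, where $S$ is already controlled with every weight. The weighted norms of $h$ are finite by Gronwall's lemma. By Lemma \ref{Lsm},
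\[
\|\one_{|v|\le M}\cK h\|_{2\theta}\lesssim r^{(3+\gamma)/4}\|h\|_\theta+r^{-1}\|\nabla_v^{l-1}g^n\|_{2\theta}.
\]
Lemma \ref{Ldamp}, with a fixed small $r$, completes the proof of \eqref{app}.

The sum $U^a=\sum_{n\le200}U^n$ solves \eqref{Max} exactly. It solves \eqref{g} with an error $O(T^{-1}R^{-100})$ in every norm $\|\cdot\|_\theta$. Lemmas \ref{Len} and \ref{Ldis} give $\|E^1\|_{L^2([0,T]\times\R^3)}\lesssim R^{-\delta}$. Hence $\|B^1-B_0\|\lesssim\ell_\perp^{-1}T^{1/2}R^{-\delta}=R^{-2\delta}$. By Bernstein's inequality,
\begin{equation}\label{fields}
\|U^a\|_{L^\infty}\lesssim R^{-1/2}T^{-1},\qquad\|\nabla E^a\|_{L^\infty}\lesssim\beta,\qquad\|\nabla(B^a-B_0)\|_{L^\infty}=o(\beta).
\end{equation}

\emph{Step 3: the solution stays close to $U^a$.}
Let
\[
\theta=10^{-4},\qquad c_1=\frac{3+\gamma}4,\qquad\theta_0=\frac{21}4+c_1<6,\qquad W=W_{\theta_0,R^{-4/3}},
\]
with $W$ as in \eqref{W}. Consider an interval $[0,t_*]\subset[0,T]\cap[0,T^*)$ on which
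\begin{equation}\label{boot}
\|U-U^a\|_\theta\le R^{-50},\qquad\|W^{5/6}g\|_{L^\infty}\le c_0 ,
\end{equation}
where $c_0$ comes from Lemma \ref{Lw}. Both inequalities are strict at $t=0$. Put $h=g-g^a$. Interpolation with \eqref{contra} gives
\[
\|h\|_{L^\infty}+\|(E-E^a,B-B^a)\|_{W^{1,\infty}}\lesssim R^{-11}.
\]
So $U$ also satisfies \eqref{fields}, and $\int_0^{t_*}\|E\|_{L^\infty}=o(1)$. By \eqref{w2} and \eqref{app}, $\|w_1h\|\lesssim1$. Interpolating between the weights $1$ and $w_1$, we find
\[
\|h\|_{3\theta}\lesssim R^{-50+1/20},\qquad\|w_{3\theta}g\|_{L^\infty}\lesssim R^{-1/2+1/20}T^{-1}.
\]
The difference $U-U^a$ solves the system of Lemma \ref{Len} with $S_2=0$ and
\[
S_1=\cQ(h,g)+\cQ(g^a,h)-\sg(G-G^a)\cdot\nabla_vg^a+O(T^{-1}R^{-100}).
\]
Thus $\|U-U^a\|_\theta\lesssim R^{-50-2/5}$, which improves the first inequality in \eqref{boot}.

\emph{Step 4: the beam.}
The data are invariant under rotation by $\pi$ about the third axis. By uniqueness so is the solution, and therefore $E$ and $B$ are parallel to $e_3$ on that axis. For each species, the characteristic $(X,V)$ issuing from $(0,Re_3)$ stays on the axis. It satisfies $V=(R+o(1))e_3$ and $|X|=o(\ell_3)$.

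Let $X+Y$ be the position along another characteristic of the same species. Put $u=(\lambda Y,\dot Y)$ and $Y_\perp=(Y_1,Y_2,0)$. As long as $|Y|\le1$, the bounds \eqref{fields} and the choice of $\psi$ give
\[
B(t,X+Y)-B(t,X)=\beta(Y_2,-Y_1,0)+o(\beta)|Y|.
\]
Since $|\nabla E|=o(\lambda^2)$ and $|B|=o(\lambda)$, it follows that
\begin{equation}\label{hyp}
\ddot Y=\pm\lambda^2Y_\perp+o(\lambda)|u|,\qquad\text{and hence}\qquad|\dot u|\le2\lambda|u| .
\end{equation}

Let $\cT p+\nu[F]p=0$ with $p(0)=g_0$. By \eqref{hyp} and continuity, $p_\pm(t)$ is supported within distance $\lambda^{-1}e^{-3\Lambda}\le e^{-2\Lambda}$ of its central characteristic. Using the first bound in \eqref{k}, we get
\[
\|W^{5/6}p\|_{L^\infty}\le e^{-\Lambda/4+o(\Lambda)},\qquad
\|k(W|p|)\|_{L^\infty}\le e^{-(3+\gamma)\Lambda}e^{c_1\Lambda+o(\Lambda)}.
\]
Now \eqref{winf} yields
\begin{equation}\label{gp}
\|W(g-p)\|_{L^\infty}=o(1).
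\end{equation}
This improves the second inequality in \eqref{boot}. By continuity and Lemma \ref{Lloc}, $T^*>T$ and all these estimates hold on $[0,T]$.

\emph{Step 5: growth.}
Consider the positive species, and let $z=(X(T),V(T))$. Decompose $u$ orthogonally into
\[
u_s=\frac{\lambda Y_\perp-\dot Y_\perp}{\sqrt2},\qquad u_r=\Big(\frac{\lambda Y_\perp+\dot Y_\perp}{\sqrt2},\lambda Y_3,\dot Y_3\Big).
\]
By \eqref{hyp},
\[
\frac d{dt}(|u_s|^2-|u_r|^2)\le-2\lambda|u_s|^2+\lambda|u_r|^2+o(\lambda)|u|^2\le-\tfrac32\lambda(|u_s|^2-|u_r|^2).
\]
Choose a characteristic with $u_r(T)=0$ and $|u_s(T)|=e^{-23\Lambda/4}$, and call its endpoint $z'$. By \eqref{hyp} it satisfies $|Y|\le1$ on $[0,T]$. The last inequality gives $|u(0)|\ge e^{-5\Lambda}$. So this characteristic starts outside the support of $g_0$, and $p_+(T,z')=0$.

On the other hand, $p_+(T,z)\ge\exp(-21\Lambda/4-CR^\gamma T)$. At both points, \eqref{gp} gives $|g-p|\le e^{-\theta_0\Lambda+o(\Lambda)}$. Hence
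\[
g_+(T,z)-g_+(T,z')\ge e^{-21\Lambda/4-o(\Lambda)},\qquad|z-z'|\le e^{-23\Lambda/4+o(\Lambda)}.
\]
Now $H^4(\R^6)\subset C^{0,19/20}$ and $\frac{19}{20}\cdot\frac{23}4-\frac{21}4>\frac15$. Therefore $\|g(T)\|_{H^4}\ge e^{\Lambda/5}>R$ for large $R$, contradicting \eqref{contra}.\qed

\section{Appendix}

\subsection{The proof of Lemma \ref{Lk}}

Write $v'=v+y$ and $u'=v+z$, so that $y\perp z$ and $u=v+y+z$. Carleman's change of variables $du\,d\omega=2|y|^{-2}dz\,dy$ and \eqref{cutoff} give
\[
|\Qg(f,h)(v)|\lesssim\int_{\R^3}\int_{z\perp y}|y+z|^{\gamma-1}|f(v+y)||h(v+z)|\,\frac{dz\,dy}{|y|}.
\]
The measure here is $\delta(y\cdot z)\,dy\,dz$, so the right side is symmetric in $f$ and $h$. Put $w=w_\theta$ and $m=\min\{1,w(v)/w(v')\}$. Define $k=k_1+k_2$, where
\[
k_1(v,v')=\frac m{|y|}\int_{z\perp y}|y+z|^{\gamma-1}w(v+z)^{-1/6}dz,\qquad k_2(v,v')=\frac{|y|^\gamma}{w(v)^{1/2}w(v')}.
\]

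Conservation of energy gives $\jp v^2\le\jp{v'}^2+\jp{u'}^2$. For $0<s\le4/3$, concavity then gives $\jp v^s\le\jp{v'}^s+\jp{u'}^s$. If $|u'|\le|v'|$, it gives $\jp v^s\le\jp{v'}^s+\frac23\jp{u'}^s$. If $|v|\le|v'|$, then $W(v)\le mW(v')$; otherwise $m=1$. Consequently
\[
W(v)\le mW(v')W(u')\quad\text{always},\qquad W(v)\le mW(v')W(u')^{2/3}\quad\text{if }|u'|\le|v'| .
\]
These bounds and the symmetry prove \eqref{Q1} and the gain part of \eqref{Q2}. The kernel $k_2$ accounts for the loss part of \eqref{Q2}, and \eqref{Q3} is immediate.

The kernel $k_2$ clearly satisfies \eqref{k}. For $k_1$, use
\[
|y+z|^{\gamma-1}\le(|y||z|)^{-(1-\gamma)/2},\qquad (1-\gamma)/2<2 .
\]
This gives the first bound. Undoing Carleman's substitution and exchanging pre- and post-collisional velocities gives
\[
\int k_1\,dv\lesssim\int|v'-u'|^\gamma w(u')^{-1/6}du'\lesssim\nu(v').
\]

For the third bound, note that $m\lesssim\exp(-c(|y|/\jp v)^\kappa)$. So $\int k_1\,dv'\lesssim\jp v^3$, and the region $|v+z|\ge|v|/2$ contributes $O(\jp v^3w(v/2)^{-1/12})$. In the remaining region $|y+z|\ge|v|/2$. Write $y=s|v|\omega$ with $|\omega|=1$, and $p=v\cdot\omega$. The plane $v+y^\perp$ lies at distance $|p|$ from the origin. Hence this region contributes at most
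\[
C|v|^\gamma\int_0^\infty\int_{|p|\le|v|}m\,s\jp p^{-2}\,dp\,ds .
\]
Here $|v'|^2=(1+s^2)|v|^2+2sp|v|$, so $m\to0$ as $|v|\to\infty$ for fixed $s>0$ and $p$. Also $m\lesssim e^{-cs^\kappa}$ for $|v|\ge1$. By dominated convergence the contribution is $o(|v|^\gamma)$.\qed

\subsection{The proof of Lemma \ref{Lsm}}

Let $\sigma=r^{1/4}$. Split the factor $|v-u|^\gamma$ smoothly into a part supported in $|v-u|\le2\sigma$ and a radial part $\beta(v-u)$, with $|\beta|\lesssim\sigma^\gamma$ and $|\nabla\beta|\lesssim\sigma^{\gamma-1}$. By Minkowski's inequality, the first part contributes $O(\sigma^{3+\gamma}|F|_{L^\infty}|h|_{L^2})$.

Let $Q_\beta$ be the gain operator of the second part. We follow the Fourier argument of Bouchut and Desvillettes \cite{BD}; here hats denote transforms in velocity. Put $\Phi(v,u)=\beta(v-u)f_1(v)f_2(u)$. Bobylev's identity, obtained from the reflection that exchanges the directions of $\eta$ and $v-u$, reads
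\[
\widehat{Q_\beta(f_1,f_2)}(\eta)=\int_{\mathbb S^2}\mathbf b(\omega\cdot\eta/|\eta|)\,\hat\Phi\big(\eta-(\eta\cdot\omega)\omega,(\eta\cdot\omega)\omega\big)\,d\omega .
\]
Use Cauchy--Schwarz, \eqref{cutoff}, Carleman's substitution, and the trace theorem on planes:
\[
\int|\eta|^2|\widehat{Q_\beta(f_1,f_2)}|^2d\eta\lesssim\int_{\R^3}\int_{z\perp y}|\hat\Phi(z,y)|^2dz\,dy\lesssim\|\jp v\Phi\|_{L^2(\R^6)}^2 .
\]
Together with $|Q_\beta(f_1,f_2)|_{L^1}\lesssim\|\Phi\|_{L^1}$, this gives
\[
|Q_\beta(f_1,f_2)|_{H^1}\lesssim\sigma^\gamma|\jp v^2f_1|_{L^2}|\jp v^2f_2|_{L^2}.
\]

Now $h-\varphi_r*h=\nabla\cdot H$, where $H(v)=\int\!\int_0^1y\varphi_r(y)h(v-sy)\,ds\,dy$. Thus $|\jp v^2H|_{L^2}\lesssim r|h|_\theta$. We have
\[
Q_\beta(\nabla\cdot H,F)=\nabla\cdot Q_\beta(H,F)-\sum_lQ_\beta(H_l,\partial_lF),
\]
and the same with the arguments exchanged. So the gain terms are $O(r\sigma^\gamma|w_\theta F|_{H^1}|h|_\theta)$. In the loss term we move the derivative onto $\beta$ and get $O(r\sigma^{\gamma-1}|F|_{L^2}|h|_\theta)$. Finally $r\sigma^{\gamma-1}=\sigma^{3+\gamma}=r^{(3+\gamma)/4}$.\qed

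\subsection{The proof of Lemma \ref{Lloc}}

For two solutions, take a weight $w=w_\theta$ whose parameters $\theta$ and $\kappa\le1$ are small enough. Then $|\nabla w|\lesssim w$. For both solutions, $w^{3/2}g\in L^\infty_{x,v}$ and $\jp vw\nabla_vg\in L^\infty_xL^2_v$, locally uniformly in time. By \eqref{Q2}--\eqref{kL2}, their difference satisfies
\[
\frac d{dt}\|U-U'\|_\theta^2\lesssim\|U-U'\|_\theta^2 .
\]
This proves uniqueness. Next integrate $\cT F+\nu[F]F=\cQ_{\rm gain}(F,F)$ along characteristics. By \eqref{Q2}, if $F(0)\ge0$ then the negative part obeys $\|wF^-(t)\|_{L^\infty}\lesssim\int_0^t\|wF^-\|_{L^\infty}$. So it vanishes.

For existence and continuation we use a decreasing weight, as in Asano's local theory \cite{Asano}. Let $W=\exp(A(t)\jp v^{4/3})$ with $A'=-C_1\|(E,B)\|_{H^4}A$, where $C_1$ is a large absolute constant. By \eqref{Q1}--\eqref{Q3},
\begin{equation}\label{loc1}
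\|Wg(t)\|_{L^\infty}\le\|Wg(0)\|_{L^\infty}+C\int_0^t\Big\{\|E\|_{L^\infty}+(1+\|W^{5/6}g\|_{L^\infty})\|Wg\|_{L^\infty}\Big\}.
\end{equation}
Put $\cE=\sum_{n\le4}\|W\nabla_{x,v}^ng\|^2+\|(E,B)\|_{H^4}^2$. While $A\ge1$,
\begin{equation}\label{loc2}
\cE'\le C(1+\|W^4g\|_{L^\infty})\,\cE .
\end{equation}
Indeed, by Sobolev embedding in $x$, the force terms are at most
\[
CA\|(E,B)\|_{H^4}\sum_{n\le4}\|\jp v^{1/2}W\nabla^ng\|^2,
\]
and these are absorbed by $A'$. Collision terms in which all derivatives fall on one factor, or one factor is a derivative of $\mu$, are bounded by \eqref{Q2} and \eqref{Q3}. For the others use \eqref{bil} and
\[
\|W^{3/2}\nabla^lg\|_{L^{2n/l}}\lesssim\|W^4g\|_{L^\infty}^{1-l/n}\cE^{l/(2n)},\qquad0<l<n\le4 .
\]
This is the Gagliardo--Nirenberg inequality, localized to unit cubes in $v$. The pieces are summable because $4(1-l/n)+l/n>3/2$.

Suppose that $\|(E,B)\|_{H^4}$ and $\|Wg\|_{L^\infty}$ are bounded on a finite interval, for some $A(0)>0$. Then \eqref{loc1} for $W^{6/5}$ is a linear inequality, and so $\|W^{6/5}g\|_{L^\infty}$ is bounded. Repeating this step controls every power of $W$. Then \eqref{loc2} bounds all the weighted $H^4$ norms on the same interval.

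Now use the usual iteration, in which the force and the collision and source terms are taken from the preceding step. Estimates \eqref{loc1} for $W^4$ and \eqref{loc2} for $W$ bound the iterates on a short interval. The preceding paragraph applies to the iterates as well, and gives bounds with all weights on that interval. The difference estimate gives convergence to a regular solution. The continuation criterion follows from the same paragraph.\qed

\subsection{The proof of Lemma \ref{Ldis}}

We omit the hats. Let $\mathfrak R$ be the right side of the asserted inequality, and let
\[
r=|g^\perp|_\theta+|N_0|_\theta+\jp\xi|N_1|_{\theta/2}.
\]
Unmarked integrals are over $[s,t]$.

\emph{The macroscopic part.}
This is the standard moment argument \cite{Guo,DS}. Put $a=(a_++a_-)/2$. Let $\Theta$ and $\Xi$ be the moments of $(g_++g_-)/2$ against $v\otimes v-\frac13|v|^2\mathrm{Id}$ and $\frac1{10}(|v|^2-5)v$. Then $|\Theta|+|\Xi|+|j|\lesssim r$. Up to errors $O(\jp\xi r)$,
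\begin{gather*}
\partial_ta=-\ii\xi\cdot b,\qquad\partial_tb=-\ii\xi(a+2c),\qquad\partial_tc=-\tfrac\ii3\xi\cdot b,\qquad\partial_t\varrho=0,\\
\partial_t\Theta=-\ii\big(\xi\otimes b+b\otimes\xi-\tfrac23\xi\cdot b\,\mathrm{Id}\big),\qquad\partial_t\Xi=-\ii\xi c,\qquad\partial_tj=2E-\ii\xi\varrho .
\end{gather*}
Pair the equations for $\Xi,\Theta,b,j$ with $\ii\xi c$, $\ii\xi\otimes b$, $\ii\xi a$, $\ii\xi\varrho$ respectively. Integrate by parts in time, use $\ii\xi\cdot E=\varrho$, and divide by $\jp\xi^2$. With $\omega=|\xi|/\jp\xi$ this gives
\begin{align*}
\int\omega^2|c|^2&\lesssim\mathfrak R+\int r\omega|b|,&\int\omega^2|b|^2&\lesssim\mathfrak R+\int r\omega|(a,c)|,\\
\int\omega^2|a|^2&\lesssim\mathfrak R+\int\omega^2|(b,c)|^2,&\int|\varrho|^2&\lesssim\mathfrak R .
\end{align*}
Hence $\int(\omega^2|g|_\theta^2+|\varrho|^2)\lesssim\mathfrak R$.

\emph{The fields for $|\xi|\le1$.}
Pair the equation for $j$ with $E$, and Amp\`ere's law with $\ii\xi\times B$. Integration by parts in time gives
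\[
\int|E|^2\lesssim\mathfrak R+\int r|\xi||B|,\qquad\int|\xi|^2|B|^2\lesssim\mathfrak R+\int|E|^2 .
\]
These two inequalities prove the claim in this range.

\emph{The fields for $|\xi|\ge1$.}
Let a subscript $\perp$ denote projection on the plane orthogonal to $\xi$. For $\sigma=\pm1$ put $Z_\sigma=E_\perp+\sigma|\xi|^{-1}\xi\times B$. Then
\begin{equation}\label{Z}
(\partial_t-\ii\sigma|\xi|)Z_\sigma=-j_\perp,\qquad|(E,B)|\lesssim|Z|+|\varrho|,\qquad|Z|:=|Z_1|+|Z_{-1}| .
\end{equation}
The difference $d=g_+-g_-$ satisfies $\int|d|_\theta^2\lesssim\mathfrak R$. Define
\[
\phi_\sigma=\frac{v_\perp}{1+\ii(\xi\cdot v+\sigma|\xi|)},\qquad J_\sigma=\int_{\R^3}\phi_\sigma d\,dv,\qquad
\Gamma_\sigma=\frac12\int_{\R^3}v_\perp\cdot\phi_\sigma\,\mu\,dv .
\]
Integrating first in the direction of $\xi$, we find
\[
|w_{\theta/2}^{-1}\phi_\sigma|_{L^2}\lesssim|\xi|^{-1/2},\qquad|w_{\theta/2}^{-1}\nabla_v\phi_\sigma|_{L^2}\lesssim|\xi|^{1/2},\qquad|\Gamma_\sigma|\lesssim1,\qquad\operatorname{Re}\Gamma_\sigma\gtrsim|\xi|^{-1}.
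\]
Test the equation for $d$ against $\phi_\sigma$. Since $\ii(\xi\cdot v+\sigma|\xi|)\phi_\sigma=v_\perp-\phi_\sigma$, we obtain
\[
(\partial_t-\ii\sigma|\xi|)J_\sigma=-j_\perp+\Gamma_\sigma(Z_\sigma+Z_{-\sigma})+O\big(|\xi|^{-1/2}(|d|_\theta+r)\big).
\]
The longitudinal part of $E$ drops out because $\phi_\sigma$ is odd in $v_\perp$. By \eqref{Z}, the term $-j_\perp$ paired with $Z_\sigma$ is an exact time derivative. Thus
\[
\frac d{d\tau}\Big(\operatorname{Re}J_\sigma\cdot\overline{Z_\sigma}-\tfrac12|Z_\sigma|^2\Big)
=\operatorname{Re}\Gamma_\sigma|Z_\sigma|^2+\operatorname{Re}\big(\Gamma_\sigma Z_{-\sigma}\cdot\overline{Z_\sigma}\big)+O\big((|d|_\theta+r)(|\xi|^{-1/2}|Z|+r)\big).
\]
The cross term oscillates. By \eqref{Z}, the time derivative of $Z_{-\sigma}\cdot\overline{Z_\sigma}$ is $-2\ii\sigma|\xi|Z_{-\sigma}\cdot\overline{Z_\sigma}+O(r|Z|)$. So its time integral is $O(|\xi|^{-1}(\mathfrak R+\int r|Z|))$. Integrating, summing over $\sigma$, and using Young's inequality gives $|\xi|^{-1}\int|Z|^2\lesssim\mathfrak R$. This completes the proof.\qed

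\begin{thebibliography}{99}
\bibitem{Asano} K. Asano, On local solutions of the initial value problem for the Vlasov-Maxwell equation, \emph{Comm. Math. Phys.} 106 (1986).
\bibitem{BD} F. Bouchut and L. Desvillettes, A proof of the smoothing properties of the positive part of Boltzmann's kernel, \emph{Rev. Mat. Iberoamericana} 14 (1998).
\bibitem{Caf} R. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, \emph{Comm. Pure Appl. Math.} 33 (1980).
\bibitem{Cao} C. Cao, Cutoff Boltzmann equation with polynomial perturbation near Maxwellian, arXiv:2207.10272.
\bibitem{CDL} C. Cao, D. Deng and X. Li, The Vlasov-Maxwell-Boltzmann/Landau system with polynomial perturbation near Maxwellian, arXiv:2312.15510.
\bibitem{DiL} R. DiPerna and P.-L. Lions, Global weak solutions of Vlasov-Maxwell systems, \emph{Comm. Pure Appl. Math.} 42 (1989).
\bibitem{DLYZ} R. Duan, Y. Lei, T. Yang and H. Zhao, The Vlasov-Maxwell-Boltzmann system near Maxwellians in the whole space with very soft potentials, \emph{Comm. Math. Phys.} 351 (2017); numbering as in arXiv:1411.5150.
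\bibitem{DL} R. Duan and S. Liu, The Boltzmann equation for uniform shear flow, \emph{Arch. Ration. Mech. Anal.} 242 (2021).
\bibitem{DLiuYZ} R. Duan, S. Liu, T. Yang and H. Zhao, Stability of the nonrelativistic Vlasov-Maxwell-Boltzmann system for angular non-cutoff potentials, \emph{Kinet. Relat. Models} 6 (2013).
\bibitem{DS} R. Duan and R. Strain, Optimal large-time behavior of the Vlasov-Maxwell-Boltzmann system in the whole space, \emph{Comm. Pure Appl. Math.} 64 (2011).
\bibitem{DYZ} R. Duan, T. Yang and H. Zhao, The Vlasov-Poisson-Boltzmann system for soft potentials, \emph{Math. Models Methods Appl. Sci.} 23 (2013).
\bibitem{Gre} E. Grenier, On the nonlinear instability of Euler and Prandtl equations, \emph{Comm. Pure Appl. Math.} 53 (2000).
\bibitem{GMM} M. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017).
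\bibitem{GuoSoft} Y. Guo, Classical solutions to the Boltzmann equation for molecules with an angular cutoff, \emph{Arch. Ration. Mech. Anal.} 169 (2003).
\bibitem{Guo} Y. Guo, The Vlasov-Maxwell-Boltzmann system near Maxwellians, \emph{Invent. Math.} 153 (2003).
\bibitem{JLT} P.-E. Jabin, H.-Y. Lin and E. Tadmor, Commutator method for averaging lemmas, \emph{Anal. PDE} 15 (2022).
\bibitem{JL} N. Jiang and Y. Lei, The incompressible Navier-Stokes-Fourier-Maxwell system limits of the Vlasov-Maxwell-Boltzmann system for soft potentials: the noncutoff cases and cutoff cases, arXiv:2308.12607.
\bibitem{LYZ} H.-L. Li, T. Yang and M. Zhong, Spectrum structure and behaviors of the Vlasov-Maxwell-Boltzmann systems, arXiv:1410.3356.
\bibitem{Lions} P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications I, \emph{J. Math. Kyoto Univ.} 34 (1994).
\bibitem{LXZ} S. Liu, Y. Xu and F. Zhou, Global dynamics and the diffusive limit of the one-species non-cutoff Vlasov-Maxwell-Boltzmann system, arXiv:2611.19239.
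\bibitem{Strain} R. Strain, The Vlasov-Maxwell-Boltzmann system in the whole space, \emph{Comm. Math. Phys.} 268 (2006).
\bibitem{Wang} Y. Wang, The two-species Vlasov-Maxwell-Landau system in $\R^3$, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015).
\end{thebibliography}

\end{document}
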